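# Sharper Quantum Algorithms for Longest Common Substring

Claude

*Autonomous unpublished manuscript*

**Abstract.** Akmal and Jin computed the longest common substring (LCS) of two length-$n$ strings in $\tilde O(n^{2/3})$ quantum time. Jin and Nogler then decided whether the LCS has length at least $d$ in time $\tilde O(n^{2/3}/d^{1/6-o(1)})$. Both algorithms need an integer alphabet. We improve these results in two ways.

- LCS can be computed with $n^{2/3}(\log\log n)^{O(1)}$ quantum queries. The known lower bound is $\Omega(n^{2/3})$.
- For every $d$, LCS with threshold $d$ can be solved in $\tilde O(n^{2/3}/d^{1/6})$ quantum time, using only comparisons between symbols. This is optimal up to polylogarithmic factors, and it answers the question of Akmal and Jin about general ordered alphabets.

## 1 Introduction

The longest common substring of two strings can be found classically in linear time, and quantumly in sublinear time. Le Gall and Seddighin [LS] gave the first sublinear algorithm, running in $\tilde O(n^{5/6})$ time, where $\tilde O$ hides powers of $\log n$. They also derived an $\Omega(n^{2/3})$ query lower bound from Element Distinctness. Akmal and Jin [AJ] reached $\tilde O(n^{2/3})$ time with a quantum walk over a small set of *anchors*.

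Both papers solve the threshold problem, which asks for a common substring of a given length $d$. For this problem Jin and Nogler [JN] proved an upper bound of $\tilde O(n^{2/3}/d^{1/6-o(1)})$ and a query lower bound of $\Omega(n^{2/3}/d^{1/6})$.

Three gaps remain after these works.

1. The upper bounds for LCS exceed the complexity of Element Distinctness by a power of $\log n$.
2. The threshold bound loses a further factor $d^{o(1)}$.
3. The anchors of [AJ, JN] are built by hashing symbols. Akmal and Jin [AJ, §6] asked whether $\tilde O(n^{2/3})$ queries, or even time, suffice when symbols can only be compared.

### 1.1 Our Results

We reduce the first gap to a power of $\log\log n$.

**Theorem 1.1.** Over an alphabet of size $n^{O(1)}$, Longest Common Substring can be solved with $n^{2/3}(\log\log n)^{O(1)}$ quantum queries.

A second algorithm closes the other two gaps.

**Theorem 1.2.** For every $1\le d\le n$ and every ordered alphabet, LCS with threshold $d$ can be solved in $\tilde O(n^{2/3}/d^{1/6})$ quantum time using comparison queries only. In particular, LCS can be solved in $\tilde O(n^{2/3})$ time in this model.

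| Problem | Earlier upper bound | This work | Query lower bound |
|---|---|---|---|
| LCS, queries | $n^{2/3}(\log n)^{O(1)}$ [AJ] | $n^{2/3}(\log\log n)^{O(1)}$ | $\Omega(n^{2/3})$ [LS] |
| Threshold $d$, time | $\tilde O(n^{2/3}/d^{1/6-o(1)})$ [JN] | $\tilde O(n^{2/3}/d^{1/6})$ | $\Omega(n^{2/3}/d^{1/6})$ [JN] |
| LCS by comparisons, time | $\tilde O(n^{3/4})$ | $\tilde O(n^{2/3})$ | $\Omega(n^{2/3})$ [LS] |

The entry $\tilde O(n^{3/4})$ comes from combining the difference-cover version of the walk in [AJ] with the $\tilde O(n/\sqrt d)$ algorithm in [LS]. The lower bounds are for large alphabets.

Theorem 1.1 bounds queries only. It also stops short of $O(n^{2/3})$, which we leave open.

### 1.2 Technical Overview

**Anchors without hashing.** The *key* of a position is the lexicographically least substring of length $\Theta(d)$ that starts shortly after it. The keys are monotone along a constant fraction of any common substring. We replace each key by its rank in a random sample, so that it has $O(\log n)$ bits. In each short interval, we place an anchor where the most significant changing bit flips.

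Either both copies of the common substring get the same anchor, or the rank is constant on a long stretch. If the rank is that of a sampled key, the key itself is constant, and its occurrences give anchors. Otherwise the keys lie strictly between two adjacent sampled keys. Few positions do so, and a second quantum walk compares such positions directly.

**Avoiding powers of $\log n$.** Theorem 1.2 gives $O(n^{2/3})$ queries once $d$ exceeds a large power of $\log n$. The difficult inputs resemble random binary strings with $d\approx\log n$. There, a walk on $n/d$ blocks reads about $d$ symbols of a block before it can tell that block from the stored ones. This costs $(n/d)^{2/3}d\approx n^{2/3}\log^{1/3}n$ queries even if anchors are free.

We therefore cut blocks into rare *phrases*, and store only blocks whose first phrases follow a random subtree $V$ of the tree of all phrase sequences. Most blocks leave $V$ early and are dismissed cheaply. The block we want is usually outside $V$ too, so the walk adds its branch to $V$, one level at a time.

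Adding a sequence of $j$ phrases requires finding the blocks that contain it. Reading $j$ unknown phrases takes about $\sqrt{dj}$ queries. Dismissing a block that lacks $j$ known rare phrases takes only about $\sqrt{d/j}$, because most of the block can be skipped. This saving pays for growing the tree.

### 1.3 Related Work

We use the anchored walk of [AJ] as a black box. Our treatment of periodic substrings follows [AJ, §3.3], and sampled ranks appear in [AJ, §3.2.3] for a different purpose. Our anchors replace the synchronizing sets of Kempa and Kociumaka [KK] that were used in [AJ, JN]. Selecting window minima is the idea of winnowing [SWA], and selecting a first differing bit recalls deterministic coin tossing [CV].

The proof of Theorem 1.1 is a learning graph [Bel] with subroutines on its edges, in the spirit of [CLM], analyzed with input-dependent costs as in [BY]. It uses the halving strategy familiar from oracle identification [Kot], and skipping in the style of Boyer and Moore [BM].

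Computing a key is essentially the Minimal String Rotation problem. Wang [Wan] improved the $n^{1/2+o(1)}$ bound of [AJ] for this problem to $\sqrt n\,2^{O(\sqrt{\log n})}$. A bound of $\tilde O(\sqrt n)$ queries was proved for the decision version in [CKKSW], and was recently reported for the search version in [Sen]. We need a time bound as well, so we include a short proof in Lemma 3.1 without claiming priority for it.

### 1.4 Paper Organization

Section 2 collects definitions and known tools. Section 3 develops the anchors that both algorithms use. Sections 4 and 5 prove Theorems 1.2 and 1.1, respectively. Section 6 lists open problems.

## 2 Preliminaries

### 2.1 Notations and Basic Properties of Strings

We write $[i..j]$ and $[i..j)$ for integer intervals, $\prec$ for lexicographic order, $\mathrm{lcp}$ for the length of the longest common prefix, and $\mathrm{per}$ for the least period. Logarithms are binary. We use three standard facts (see [AJ, §2.1]).

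- **(F1)** If $U_1\preceq\dots\preceq U_m$, then $\mathrm{lcp}(U_1,U_m)=\min_i\mathrm{lcp}(U_i,U_{i+1})$.
- **(F2)** If $U$ has periods $p$ and $p'$ with $p+p'\le|U|$, then it has period $\gcd(p,p')$.
- **(F3)** The occurrences of $P$ in a text of length at most $2|P|$ form an arithmetic progression.

### 2.2 Problem Definitions and Computational Model

The input consists of strings $s,t$ of length at most $n$. A *match* is a pair $(i,j)$ with $s[i..i+d)=t[j..j+d)$. *LCS with threshold $d$* asks whether a match exists, and *LCS* asks for the largest $d$ for which one does. For $o\in[0..d)$, positions $i+o$ of $s$ and $j+o$ of $t$ are *twins* at *offset* $o$, and we say that they *anchor* the match.

We pad $s$ on both sides with copies of one new symbol, and $t$ with copies of another. This creates no matches. The letter $S$ denotes either padded string.

An ordinary query returns a symbol. A comparison query returns the order relation between the symbols at two positions. As in [AJ], queries can be made in superposition, algorithms have bounded error, and time bounds assume quantum random access memory.

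### 2.3 Basic Quantum Primitives

Grover search [Gro] and minimum finding [DH] over $m$ elements take $\sqrt m\,\mathrm{polylog}\,m$ calls to a bounded-error test or comparison.

**Lemma 2.1.** On strings of length at most $m$, each task below takes $\sqrt m\,\mathrm{polylog}\,m$ comparison queries and $\tilde O(\sqrt m)$ time.

(a) Compute the $\mathrm{lcp}$ and the lexicographic order of two strings [AJ, §2.4].

(b) Find the leftmost or rightmost occurrence of a pattern in a text [RV].

(c) Solve LCS with threshold $d$ when $m=O(d)$ ([LS, §3.1.2]; see also [AJ, §6]).

**Theorem 2.2 ([LL, BT]).** Suppose a deterministic algorithm makes at most $T$ queries, guesses each answer in advance, and guesses wrongly at most $G\ge1$ times. Then its transcript can be computed with $O(\sqrt{TG})$ quantum queries, over any finite alphabet.

### 2.4 Quantum Walks

**Theorem 2.3 ([MNRS]).** Suppose that either none of the $r$-subsets of an $m$-element set are marked, or at least an $\varepsilon$ fraction are. The two cases can be distinguished at cost $\tilde O(\mathsf S+\varepsilon^{-1/2}(\sqrt r\,\mathsf U+\mathsf C))$. Here $\mathsf S$ is the cost of building the data for a subset, $\mathsf U$ is the cost of exchanging one element, and $\mathsf C$ is the cost of checking whether a subset is marked.

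**Theorem 2.4 ([AJ, §§3.1–3.2]).** Consider a list of $m$ positions of $s$ and $t$, each computable in quantum time $T$. There is an $\tilde O(m^{2/3}(\sqrt d+T))$-time quantum algorithm that accepts if two listed positions anchor a match, and rejects if there is no match. Apart from computing the list, it accesses the input only through Lemma 2.1(a).

### 2.5 The Adversary Bound

Let $M$ be a matrix whose rows and columns are indexed by inputs, and let $x_p$ be the $p$-th symbol of input $x$. A *factorization* of $M$ consists of real vectors satisfying
$$M(x,y)=\sum_{p:\,x_p\ne y_p}\langle u_{x,p},v_{y,p}\rangle .$$
Put $\|u_x\|^2=\sum_p\|u_{x,p}\|^2$, and likewise for $v_y$. Let $\|M\|$ be the minimum of $\max_x\|u_x\|\cdot\max_y\|v_y\|$ over all factorizations. This is the filtered $\gamma_2$ norm, and it satisfies the triangle inequality.

**Theorem 2.5 ([LMRSS]).**

(i) If a function $f$ with any finite range can be computed with $T$ queries, then the matrix $\mathbb 1[f(x)\neq f(y)]$ has norm $O(T)$.

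(ii) Disjoint sets of inputs $\mathcal X,\mathcal Y$ can be distinguished with $O(\|\mathbf 1\|)$ queries, where $\mathbf 1$ is the all-ones matrix on $\mathcal X\times\mathcal Y$.

## 3 Anchors from Minimal Substrings

### 3.1 Finding a Minimal Substring

**Lemma 3.1.** The leftmost $j\in[1..w]$ that minimizes $S[j..j+\ell)$ can be found with $\sqrt{w+\ell}\,\mathrm{polylog}(w+\ell)$ comparisons, in $\tilde O(\sqrt{w+\ell})$ time.

*Proof.* For length 1, use minimum finding. Now suppose we know an occurrence of the least length-$z$ substring $P$ starting in $[1..w]$, and let $z'=\min(2z,\ell)$. The least length-$z'$ substring begins with $P$. Split $[1..w]$ into $\lceil w/z\rceil$ blocks of at most $z$ positions.

By (F3), the occurrences $j_1<\dots<j_m$ of $P$ that start in one block form an arithmetic progression. If $m\ge2$, its difference $p$ is a period of $S[j_1..j_m+z)$. Let $y\ge j_m+z$ be the first position with $S[y]\ne S[y-p]$, if there is one. For every $a<m$, the length-$z'$ substrings at $j_a$ and $j_{a+1}$ are either equal or ordered as $S[y-p]$ and $S[y]$ are. So these substrings form a monotone sequence, and their minimum is attained at $j_1$ or $j_m$. (This is the exclusion rule of [AJ, §4.1].)

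Lemma 2.1 therefore finds the best candidate of a block, if it has one, at cost $\sqrt z$ up to logarithmic factors. Minimum finding over the blocks costs $\sqrt{w+z}$ up to logarithmic factors. After $\lceil\log\ell\rceil$ such rounds we know the least length-$\ell$ substring, and Lemma 2.1(b) finds its leftmost occurrence. ∎

### 3.2 Keys and Cuts

Assume $d\ge20$, and put $w=\lfloor d/20\rfloor$ and $\ell=8w$. The *key* of position $i$ is
$$K(i)=\min_{j\in[i..i+w)}S[j..j+\ell).$$
The *head* of a match $(i_0,j_0)$ is the interval $[i_0..i_0+w)$ of $s$. Since $2w+\ell\le d$, each position of the head has the same key as its twin.

**Lemma 3.2.** Let $(e_j)$ be a sequence in a totally ordered set, and let $M(i)=\min_{j\in[i..i+z)}e_j$. Every interval of $z$ positions has a subinterval of at least $z/2$ positions on which $M$ is monotone.

*Proof.* Let $y$ be the last position of the interval. Then $M(i)$ is the smaller of $\min_{j\in[i..y]}e_j$, which is nondecreasing in $i$, and $\min_{j\in[y..i+z)}e_j$, which is nonincreasing. Hence $M$ equals the first on a prefix of the interval and the second on the rest. Take the longer part. ∎

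Fix an integer $\delta\ge1$. The *grid points* of each string are the multiples of $\delta$ in $[0..n]$.

Let $\varphi$ assign a string of $B$ bits to every position of $s$ and $t$. For a grid point $g$ with $\varphi(g)\ne\varphi(g+\delta)$, consider the first bit in which these two values differ. Binary search finds $z\in[g..g+\delta)$ such that $\varphi(z)$ and $\varphi(z+1)$ differ in that bit. We call $z$ the *$\varphi$-cut* of $g$. If $\varphi(g)=\varphi(g+\delta)$, the cut is $g$.

**Lemma 3.3.** Let $I$ be an interval of at least $(B+2)\delta$ positions in the head of a match. Suppose $\varphi$ is monotone on $I$ and takes the same values on the twins of $I$. Then either two $\varphi$-cuts anchor the match, or $\varphi$ is constant on a subinterval of $I$ with at least $2\delta$ positions.

*Proof.* Start with $[a..b]=I$. If $\varphi(a)\neq\varphi(b)$, let $e$ be the first bit in which they differ. By monotonicity, the earlier bits are constant on $[a..b]$, and bit $e$ flips exactly once, say between $z$ and $z+1$.

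Suppose $[z-\delta+1..z+\delta]\subseteq[a..b]$. Then the grid point $g$ with $g\le z<g+\delta$ has $[g..g+\delta]\subseteq[a..b]$, so its cut is $z$. The same argument in $t$ shows that the twin of $z$ is a cut, and we are done.

Otherwise one of $[a..z]$ and $[z+1..b]$ has fewer than $\delta$ positions. Delete it and repeat. The first $e$ bits are constant on what remains, so there are at most $B$ deletions, and at least $2\delta$ positions survive. ∎

### 3.3 Constant Keys

We give each grid point $g$ at most five *key anchors*.

- The first is the leftmost position $\mu\in[g..g+w)$ at which $K(g)$ occurs.
- Suppose $p=\mathrm{per}(K(g))\le2w$. Let $[\alpha..\beta]$ be the maximal subinterval of $[\mu-d..\mu+d]$ that contains $[\mu..\mu+\ell)$ and on which $S$ has period $p$. Add $\alpha$, $\beta$, and the two smallest positions that are at least $\alpha$ and congruent to $\mu$ modulo $p$.

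If $\mathrm{per}(K(g))\le 2w$, then by (F2) it is the distance from the start of $K(g)$ to the second occurrence of its first half. We can find this distance and test whether it is a period. So Lemmas 2.1 and 3.1 compute the key anchors with $\sqrt d\,\mathrm{polylog}\,d$ comparisons, in $\tilde O(\sqrt d)$ time.

**Lemma 3.4.** If $K$ is constant on $\delta$ consecutive positions in the head of a match, then two key anchors anchor some match.

*Proof.* Let $X$ be the matched string and $W$ the constant key. The $\delta$ positions include a grid point of $s$, and their twins include a grid point of $t$. The corresponding positions $\mu,\mu'$ are occurrences of $W$ in $X$ at offsets less than $2w$. If the offsets are equal, we are done.

Otherwise their difference is a period of $W$. So $p=\mathrm{per}(W)\le2w$, and by (F2) the two offsets have the same residue $o\in[0..p)$ modulo $p$. The two occurrences overlap in more than $p$ positions, so they lie in the same maximal interval $R$ of $X$ with period $p$.

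If $R$ misses the first position of $X$, then its left end is $\alpha$ in both strings. If $R$ misses the last position of $X$, then its right end is $\beta$ in both strings. Either way the match is anchored.

It remains to treat the case that $X$ has period $p$. In each string the copy of $X$ lies in $[\alpha..\beta]$. Shift it left by a multiple of $p$ until it starts in $[\alpha..\alpha+p)$. The shifted copies form a match. In each of them, the position at offset $o$ lies in $[\alpha..\alpha+2p)$ and is congruent modulo $p$ to that string's occurrence $\mu$ or $\mu'$. So it is a key anchor. ∎

## 4 Longest Common Substring over Ordered Alphabets

This section proves Theorem 1.2. Put $B=\lceil\log 8n\rceil$ and $\delta=\lfloor w/(2B+4)\rfloor$. If $d<20$ or $\delta=0$, then $d=O(\log n)$, and it suffices to apply Theorem 2.4 to the list of all positions.

Otherwise the two strings have $m=\tilde O(n/d)$ grid points in total. Let $r=\lceil m^{2/3}\rceil$. Our target time is $\tilde O(r\sqrt d)=\tilde O(n^{2/3}/d^{1/6})$.

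### 4.1 Labels

Sample $\lceil10r\ln n\rceil$ grid points independently and uniformly. Their distinct keys are the *pivots*. We store each pivot as the position of an occurrence. Finding and sorting the pivots takes $\tilde O(r\sqrt d)$ time. The *label* of position $i$ is
$$\lambda(i)=\#\{\text{pivots}\prec K(i)\}+\#\{\text{pivots}\preceq K(i)\}.$$
It fits in $B$ bits, is a nondecreasing function of $K(i)$, and can be computed in $\tilde O(\sqrt d)$ time by binary search. It is odd exactly when $K(i)$ is a pivot, and in that case it determines $K(i)$.

Order the grid points by key. Those with a given even label form a consecutive run that contains no sampled point. A fixed run of $\lceil m/r\rceil$ points avoids the sample with probability at most $n^{-10}$. By a union bound, we may assume that **each even label belongs to at most $m/r$ grid points**.

Call grid points $g$ of $s$ and $g'$ of $t$ a *close pair* if they have the same even label, and $s[g-d..g+d]$ and $t[g'-d..g'+d]$ have a common substring of length $d$.

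**Proposition 4.1.** If there is a match, then either there is a close pair, or some match is anchored by two positions among the $\lambda$-cuts and key anchors.

*Proof.* By Lemma 3.2, $K$ is monotone on an interval of at least $w/2\ge(B+2)\delta$ positions in the head, and hence so is $\lambda$. By Lemma 3.3, either two $\lambda$-cuts anchor the match, or $\lambda$ is constant on $2\delta$ consecutive positions of the head. If the constant is odd, Lemma 3.4 applies. If it is even, a grid point among these positions and a grid point among their twins form a close pair. ∎

### 4.2 Two Quantum Walks

There are $O(m)$ cuts and key anchors, each computable in $\tilde O(\sqrt d)$ time. Theorem 2.4 therefore detects an anchored match in $\tilde O(r\sqrt d)$ time. A second walk handles close pairs.

**Proposition 4.2.** The existence of a close pair can be decided in $\tilde O(r\sqrt d)$ time.

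*Proof.* Let $R$ be an $r$-subset of the grid points. Call an even label *good* for $R$ if at most four points of $R$ have that label, and two of them form a close pair. Mark $R$ if it has a good label.

Without a close pair, no set is marked. Given a close pair, a random $R$ contains it with probability $\Omega(r^2/m^2)$. Conditioned on this event, the expected number of other points of $R$ with the same label is at most $\frac mr\cdot\frac{r-2}{m-2}\le1$. By Markov's inequality there are at most two such points with probability at least $2/3$. So the marked fraction is $\varepsilon=\Omega(r^2/m^2)$.

The data for $R$ consist of the number of good labels and the sorted list of pairs $(\lambda(g),g)$ for $g\in R$. We keep the list in the history-independent array of [AJ, §3.2.2], which builds on [Amb]. It supports insertion, deletion and indexing in $\tilde O(1)$ time inside a quantum walk.

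To insert a point, compute its label and decide whether that label is good before and after the insertion. This takes a binary search in the list and $O(1)$ calls to Lemma 2.1(c). Then update the counter and the list. Deletion reverses this procedure. Once the pivots are fixed, every subroutine computes a function of the input, so it can be amplified to inverse polynomial error and uncomputed.

Thus $\mathsf U=\tilde O(\sqrt d)$, $\mathsf S=\tilde O(r\sqrt d)$ and $\mathsf C=\tilde O(1)$. Theorem 2.3 gives total time $\tilde O((r+m/\sqrt r)\sqrt d)=\tilde O(r\sqrt d)$. ∎

*Proof of Theorem 1.2.* Run both walks, amplified, and accept if either accepts. Both reject if there is no match, and by Proposition 4.1 one of them accepts otherwise. All accesses to the input are comparisons. Binary search over $d$ computes the LCS. ∎

## 5 The Query Complexity of Longest Common Substring

We now prove Theorem 1.1. Assume $n$ is large, put $L=\log\log n$, and let $O^*$ hide powers of $L$. The main step is the following.

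**Proposition 5.1.** For $d\le(\log n)^{O(1)}$, LCS with threshold $d$ can be solved with $O^*(n^{2/3})$ queries.

*Proof of Theorem 1.1 from Proposition 5.1.* By Theorem 1.2 there is $d_0=(\log n)^{O(1)}$ such that every threshold $d\ge d_0$ takes $O(n^{2/3}/\log^2n)$ queries. Test the threshold $d_0$. If it is met, binary search above $d_0$ with amplified tests takes $O(n^{2/3})$ queries. Otherwise, binary search below $d_0$ takes $O(L)$ applications of Proposition 5.1, each repeated $O(\log L)$ times. ∎

For the rest of the section, $d\le(\log n)^{O(1)}$, so $\log d=O(L)$.

### 5.1 Input-dependent Costs

A function $f$ of the input has *cost* $C(x)$ if the matrix $\mathbb 1[f(x)\ne f(y)]$ has a factorization with $\|u_x\|^2,\|v_x\|^2\le C(x)$ for every $x$. By Theorem 2.5(i), a function computable with $T$ queries has cost $O(T)$.

**Lemma 5.2.**

(a) If $f_1,\dots,f_m$ have costs $C_1,\dots,C_m$, then every function of $(f_1,\dots,f_m)$ has cost $2\sum_jC_j$.

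(b) Let the predicates $g_1,\dots,g_m$ be computable with $T_1,\dots,T_m\ge1$ queries, and let $f$ be computable with $T$ queries. Define *$f$ guarded by $g_1,\dots,g_m$* to be $f(x)$ if all the predicates hold, and $\bot$ otherwise. For any $\theta>0$, this function has cost
$$\begin{cases}O(m\theta+T)&\text{if all the predicates hold,}\\ O(mT_j^2/\theta)&\text{if } g_j \text{ is the first that fails.}\end{cases}$$

*Proof.* (a) The tuples for $x$ and $y$ differ exactly when there is a first index $j$ at which they differ. Tensor the vectors for $f_j$ with the basis vector indexed by $(f_1(x),\dots,f_{j-1}(x))$, and take the direct sum over $j$. This gives the tuple cost $\sum_jC_j$. For a function $F$ of the tuple, tensor the $u$-vectors with $(1,e_{F(x)})$ and the $v$-vectors with $(1,-e_{F(y)})$, where the $e$'s are orthonormal. These vectors have squared norm 2 and inner product $\mathbb 1[F(x)\ne F(y)]$.

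(b) For any predicate, we may multiply the vectors of its true inputs by $\sqrt\theta$ and divide those of its false inputs by $\sqrt\theta$. The entries between a true and a false input do not change, and the other entries remain zero. In particular, $g_j$ has cost $O(1)$ where it holds and $O(T_j^2)$ where it fails.

Let $F(x)$ be the first failing index, or $m+1$ if there is none. Then
$$\mathbb 1[F(x)\neq F(y)]=\sum_{j\le m}\mathbb 1[F(x)\ge j]\,\mathbb 1[F(y)\ge j]\,\mathbb 1[g_j(x)\ne g_j(y)].$$
So $F$ has cost $O(m)$ where all the predicates hold, and $O(m+T_{F(x)}^2)$ elsewhere. By (a), so does their conjunction. Rescale the conjunction by $\theta$ as above. Finally, append the vectors for $f$ on the inputs that satisfy the conjunction, and zero vectors on the others. ∎

The next lemma bounds one stage of a learning graph.

**Lemma 5.3.** For each $e$ in a finite set of *moves*, let $D_e$ and $f_e$ be functions of the input. The choice of $f_e$ may depend on the value of $D_e$, provided every choice has cost $C_e(x)$. Let
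$$M(x,y)=\sum_e\phi_e(x)\,\mathbb 1[D_e(x)=D_e(y)]\,\mathbb 1[f_e(x)\ne f_e(y)].$$
Then for any weights $W_e>0$,
$$\|M\|^2\le\Big(\max_x\sum_e\frac{\phi_e(x)^2C_e(x)}{W_e}\Big)\Big(\max_y\sum_eW_eC_e(y)\Big).$$

*Proof.* Tensor the vectors for $f_e$ with the basis vector indexed by the value of $D_e$. Scale the $u$-vectors by $\phi_e(x)/\sqrt{W_e}$ and the $v$-vectors by $\sqrt{W_e}$, and take the direct sum over $e$. ∎

### 5.2 Items

The labels of Section 4 cost a power of $\log n$ to compute. Over an integer alphabet we can use the bits of the keys instead.

**Lemma 5.4.** There is $\delta\in[1..d]$ with $\delta=\Omega(d/L)$ for which the following holds. Each grid point $g$ has a fixed constant number of *items*. Each of them has the *window* $S[g-3d..g+3d]$ and an *anchor* in $[g-2d..g+2d]$. The anchor is determined by the window and is computable with $O^*(\sqrt d)$ queries. If there is a match, then the anchors of two items anchor some match.

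*Proof.* Encode the symbols by $O(\log n)$ bits each, preserving their order, and view keys as bit strings. Let $w'=\lfloor w/4\rfloor$, and let $\varphi(i)$ be the number of leading bits shared by $K(i)$ and $K(i+w')$. The values of $\varphi$ fit in $B=O(L)$ bits.

Put $\delta=\lfloor w'/(2B+4)\rfloor$. If $d<20$ or this value is zero, then $d=O(L)$. In that case take $\delta=1$ instead, and let each grid point be its own anchor.

Otherwise, the anchors at $g$ are its $\varphi$-cut, its $K$-cut and its key anchors, repeated if necessary to make seven. Lemmas 2.1 and 3.1 compute each with $\sqrt d\,\mathrm{polylog}\,d$ queries.

Given a match, Lemma 3.2 provides an interval $I$ of at least $2w'$ positions in its head on which $K$ is monotone. On the first $w'$ positions of $I$, the function $\varphi$ agrees with its values on the twins. By (F1) it is also a sliding minimum of width $w'$ there. By Lemmas 3.2 and 3.3, either two $\varphi$-cuts anchor the match, or $\varphi$ has a constant value $e$ on an interval $[a..b]$ with $b-a\ge\delta$ and $[a..b+w']\subseteq I$.

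If $e$ is the full bit length of a key, then $K$ is constant on $[a..a+w']$, and Lemma 3.4 applies. If not, all keys on $[a..b+w']$ share their first $e$ bits. By monotonicity, bit $e+1$ flips exactly once there, say between $z$ and $z+1$. It flips inside $[i..i+w']$ for each $i\in[a..b]$, so $b\le z<a+w'$. Hence $[z-\delta+1..z+\delta]\subseteq[a..b+w']$, and both $z$ and its twin are $K$-cuts. ∎

Each string has $N=\Theta(n/\delta)=O^*(n/d)$ items.

### 5.3 Phrases and Classes

The definitions below are made for reading to the right, and separately, in mirror image, for reading to the left. Put $\eta=(2d)^{-4}$. Let $\mathcal P$ consist of the positions $[-3d..n+3d]$ of both strings. Sample $\lceil\sqrt n\rceil$ positions of $\mathcal P$ independently and uniformly, and read $d$ symbols from each.

**Letters.** Partition the alphabet into $O(1/\eta)$ intervals, called *letters*, so that each letter is a single symbol or accounts for at most an $\eta$ fraction of the sampled positions. To do this, isolate the symbols whose sample frequency exceeds $\eta/2$, and group the others greedily.

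**Phrases.** A word of length at most $d$ is *frequent* if it starts at more than an $\eta$ fraction of the sampled positions. The frequent words are closed under prefixes, and there are at most $1+d/\eta$ of them.

A *phrase* is a word of length at most $d$ that is not frequent, but whose proper prefixes all are. Its *signature* is its string of letters. There are $(2d)^{O(1)}$ signatures. The $d$ symbols starting at the anchor of an item split uniquely into phrases followed by a frequent remainder. These are the *phrases of the item*.

**Classes.** Choose $J=\Theta(\log n/L)$ so that there are at most $n^{1/10}$ sequences of at most $J$ signatures. For $i\ge1$ with $2^i-1\le J$, a *class of level $i$* is a sequence of $2^i-1$ signatures. Its *ancestors* are its prefixes at levels $1,\dots,i-1$. The level-$i$ class of an item is given by its first $2^i-1$ phrases, and is undefined if the item has fewer.

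Now sample $\lceil\sqrt n\rceil$ items of $s$ and read their windows. For each class $c$, let $\rho_c$ be its frequency in this sample plus $n^{-1/5}$. On each level, $\sum_c\rho_c\le2$. The two samples take $O(d\sqrt n)$ queries.

From now on we fix the letters, the frequent words and the numbers $\rho_c$. Call an input *typical* if the following hold in both directions.

- **(T1)** Each signature has at most $2\eta|\mathcal P|$ occurrences within $\mathcal P$, when symbols are replaced by their letters.
- **(T2)** For each class $c$, the fraction of items of $s$ with class $c$ lies in $[\rho_c-2n^{-1/5},\rho_c]$.

The actual input is typical with probability $1-o(1)$. Indeed, (T2) follows from Hoeffding's inequality and a union bound. The same tools show that every word of length at most $d$, and every interval of symbols, with frequency above $2\eta$ in $\mathcal P$ has sample frequency above $\eta$. Only polynomially many words and intervals need to be considered. A signature either contains a letter of sample frequency at most $\eta$, or consists of single symbols and spells a word that is not frequent. This gives (T1).

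An occurrence of a signature lies in $O(d/\delta)$ windows. So on a typical input, for each signature,
$$\text{the fraction of items whose window contains it is } O(\eta d)=O(d^{-3}).\tag{1}$$
By (T2) we may therefore assume that $\rho_c=O(d^{-3})$ for all $c$.

**Reading against a dictionary.** Given a nonempty set $\mathcal D$ of words, we can read a text for as long as the part read so far is a prefix of a word of $\mathcal D$. At each step, guess the most common next symbol among the words that extend this part. A wrong guess at least halves the number of consistent words, so there are at most $1+\log|\mathcal D|$ wrong guesses.

Reading against the frequent words reveals one phrase with $O(L)$ wrong guesses. By Theorem 2.2 and Lemma 5.4,
$$\text{the anchor and first } j \text{ phrases of an item take } O^*(\sqrt{dj}) \text{ queries.}\tag{2}$$
If the item has fewer than $j$ phrases, this procedure reads all $d$ symbols.

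Ruling out a known class is cheaper than reading an unknown one.

**Lemma 5.5 (Quick test).** For each class $c$ of level $i$, there is a predicate on windows that is computable with $O^*(\sqrt{d/2^i})$ queries and holds for every item of class $c$. On a typical input it holds for only an $O(d^{-2})$ fraction of the items.

*Proof.* We may assume that the signatures of $c$ have total length at most $d$, since otherwise no item has class $c$. For some power of two $\tau$, there are $j=\Omega(2^i/\log 2d)$ of them with lengths in $(\tau/2,\tau]$. Call these *selected*.

In an item of class $c$, the selected signatures occupy at least $j\tau/2$ positions of the window. This set of positions is determined by the location of the anchor, so there are $O(d)$ possibilities for it. Random choice shows that some fixed set $Z$ of $O(d\log(2d)/(j\tau))$ window positions meets all of them.

The predicate says that some $z\in Z$ is covered by an occurrence of a selected signature inside the window. Every item of class $c$ satisfies it. Since $j\le d$, the bound on the fraction of items follows from (1).

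To test one $z$, read letters rightward from $z$ against the suffixes of the selected signatures, and leftward against their reversed prefixes, stopping at the ends of the window. This reveals every occurrence that covers $z$. Each dictionary has at most $d$ words, of length at most $\tau$. So the test takes $O^*(\sqrt\tau)$ queries by Theorem 2.2. Grover search over $Z$ takes $O^*(\sqrt{|Z|\tau})=O^*(\sqrt{d/2^i})$ queries. ∎

### 5.4 The Learning Graph

**Types.** For each input that has a match, fix items $a$ of $s$ and $b$ of $t$ whose anchors anchor a match, and let $X$ be the matched string. In either direction, $a$ and $b$ have the same phrases lying entirely inside $X$. Take a direction with the most such phrases, and let $\kappa$ be their number. Let $h\ge0$ be the largest integer with $2^h-1\le\min(\kappa,J)$. The direction and $h$ form the *type* of the input. There are $O(L)$ types.

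Fix a type that occurs, and take all classes in its direction. Let $\mathcal X$ be the set of typical inputs of this type, and $\mathcal Y$ the set of typical inputs with no match. We will prove that
$$\|\mathbf 1\|=O^*(n^{2/3})\quad\text{on }\mathcal X\times\mathcal Y.\tag{3}$$
This implies Proposition 5.1. After sampling, run the algorithm of Theorem 2.5(ii) for every type, amplify each run, and accept if any of them accepts.

**States.** Put
$$k=2^h\le d+1,\qquad q=kn^{-1/3}.$$
A *state* is a pair $\omega=(V,A)$, where $V$ is a set of classes of levels $1,\dots,h$ and $A$ is a set of items of $s$. Let $\pi$ be the distribution that includes each class with probability $1/2$ and each item with probability $q$, all independently.

An item is *live* if its classes at levels $1,\dots,h$ are all defined and belong to $V$. The data $D_\omega(x)$ consist of the live items of $A$ and their windows.

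Liveness is a conjunction of $h=O(L)$ predicates, one per level. By (2), the $i$-th takes $O^*(\sqrt{d2^i})$ queries. Fix an input and an item, and draw $V$ at random. The $i$-th predicate is the first to fail with probability at most $2^{1-i}$, and the item is live with probability at most $1/k$. By Lemma 5.2(b), a $T$-query function guarded by the liveness of this item has expected cost
$$O^*\Big(\frac{\theta+T}{k}+\frac d\theta\Big).\tag{4}$$

**Stages.** For $x\in\mathcal X$, the items $a$ and $b$ share their classes $c_1,\dots,c_h$. Draw $\omega_0$ from $\pi$. For $1\le i\le h$, obtain $\omega_i$ from $\omega_{i-1}$ by adding $c_i$ to $V$. Obtain $\omega_{h+1}$ from $\omega_h$ by adding $a$ to $A$. Define
$$P_i(x,y)=\Pr[D_{\omega_i}(x)=D_{\omega_i}(y)].$$
Then
$$\mathbf 1=(\mathbf 1-P_0)+\sum_{i=1}^{h+1}(P_{i-1}-P_i)+P_{h+1}.\tag{5}$$
When a state is enlarged, the new data are equivalent to the old data together with the list of newly stored items and their windows. This holds because a window determines the classes of its item. We bound the terms of (5) in turn.

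**Proposition 5.6 (Setup).** $\|\mathbf 1-P_0\|=O^*(Nqd/k)$.

*Proof.* For each item of $A$, consider its window guarded by its liveness. The data $D_\omega$ are a function of these values. By Lemma 5.2(a) and (4), with $T=O(d)$ and $\theta=d$, the expected cost of $D_\omega$ is $O^*(Nqd/k)$ on every input. Apply Lemma 5.3 with one move per state, constant $D_e$, $f_e=D_\omega$, and $\phi_e=W_e=\pi(\omega)$. ∎

**Proposition 5.7 (Adding a class).** For $1\le i\le h$, $\|P_{i-1}-P_i\|=O^*(Nq\sqrt{d/k})$.

*Proof.* A move is a pair $e=(\omega,c)$, where $c$ is a class of level $i$, and $V$ contains the ancestors of $c$ but not $c$ itself. For fixed $c$, let $\pi_c$ be $\pi$ conditioned on this event.

Let $D_e=D_\omega$. Let $f_e$ list, with their windows, the items of $A$ that have class $c$ and are live for $V\cup\{c\}$. Then $P_{i-1}-P_i$ has the form in Lemma 5.3, with
$$\phi_{(\omega,c)}(x)=\tfrac12\,\pi_c(\omega)\,\mathbb 1[c=c_i].$$

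To bound the cost of $f_e$, guard the window of each item of $A$ by two predicates. The first is the quick test for $c$. The second reads the whole window and decides whether the item belongs in the list.

Consider a typical input and draw $\omega$ from $\pi_c$. An item in the list has class $c$, and its $h-i$ deeper classes lie in $V$. So the expected fraction of items that pass both predicates is at most $\rho_c2^{i-h}$. Only an $O(d^{-2})$ fraction of the items reach the second predicate, which takes $O(d)$ queries. Hence the term $T_j^2$ of Lemma 5.2(b), averaged over the items, is $O^*(d2^{-i})+O(1)=O^*(d2^{-i})$. By Lemma 5.2, the expected cost of $f_e$ is
$$O^*\Big(Nq\Big[\rho_c2^{i-h}(\theta+d)+\frac{d2^{-i}}{\theta}\Big]\Big).$$
Choose $\theta$, depending on $c$, so that both terms containing it equal $\sqrt{\rho_cd/k}$. The remaining term is at most $\rho_cd=O(\sqrt{\rho_c})$, because $\rho_c=O(d^{-3})$. Since $k\le d+1$, the expected cost on every typical input is at most a number
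$$\Gamma_c=O^*\big(Nq\sqrt{\rho_cd/k}\big).$$

Take $W_{(\omega,c)}=\pi_c(\omega)\Gamma_c$. The first factor in Lemma 5.3 is at most 1, since only $c=c_i$ contributes. The second is at most $\sum_c\Gamma_c^2=O^*(N^2q^2d/k)$, since $\sum_c\rho_c\le2$. ∎

**Proposition 5.8 (Adding an item).** $\|P_h-P_{h+1}\|=O(d\sqrt{Nk})$.

*Proof.* A move is a pair $e=(\omega,a')$ with $a'\notin A$. Let $D_e=D_\omega$. Let $f_e$ be the window of $a'$ if that item is live, and $\bot$ otherwise. Reading the window gives it cost $O(d)$.

Here $\phi_e(x)=\Pr[\omega_h=\omega]\,\mathbb 1[a'=a]$. These numbers sum to at most 1, and each is at most $k\pi(\omega)$. With $W_e=\pi(\omega)$, the two factors in Lemma 5.3 are $O(kd)$ and $O(Nd)$. ∎

**Proposition 5.9 (Checking).** $\|P_{h+1}\|=O^*(\sqrt{Ndk/q})$.

*Proof.* Given the data $D_\omega$, we *scan* an item $b'$ of $t$ by computing its anchor and reading at most $d$ symbols from there in each direction, as follows.

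- If $2k-1\le J$, read the first $2k-1$ phrases. This takes $O^*(\sqrt{dk})$ queries by (2).
- Otherwise $k=\Omega(\log n/L)$. Read against the dictionary formed by the empty word and the length-$d$ texts that start at the anchors of the stored items. There are $O(\log n)$ wrong guesses, so this also takes $O^*(\sqrt{dk})$ queries.

The result of the scan is the list of positions read, with their symbols.

For $x\in\mathcal X$ in state $\omega_{h+1}$, the item $b$ is live and the item $a$ is stored. Moreover, the scan of $b$ reads all of $X$. In the first case, the maximality of $h$ gives $\kappa<2k-1$, so in neither direction does the scan stop before the end of $X$. In the second case, each side of $X$ is a prefix of a dictionary word supplied by $a$.

A move is now a pair $e=(\omega,b')$. Let $D_e=D_\omega$, and let $f_e$ be the scan of $b'$ guarded by the liveness of $b'$. Suppose $y$ agrees with $x$ on both $D_e$ and $f_e$ for $e=(\omega_{h+1},b)$. Then $y$ contains $X$ in the window of $a$ and in the scanned part of $t$, so $y\notin\mathcal Y$. Therefore $P_{h+1}$ has the form in Lemma 5.3, with
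$$\phi_{(\omega,b')}(x)=\Pr[\omega_{h+1}=\omega]\,\mathbb 1[b'=b]\le\frac kq\,\pi(\omega).$$

Take $W_e=\pi(\omega)$ and $\theta=\sqrt{dk}$. The numbers $\phi_e(x)$ sum to 1, and $b$ is live whenever $\phi_e(x)>0$. So the first factor is $O^*((k/q)\sqrt{dk})$. By (4), the second factor is $O^*(N\sqrt{d/k})$. Their product is $O^*(Ndk/q)$. ∎

### 5.5 Putting It Together

Recall that $Nd=O^*(n)$, $q=kn^{-1/3}$ and $k\le d+1$. Hence
$$\frac{Nqd}{k}=O^*(n^{2/3}),\qquad Nq\sqrt{\frac dk}=O^*(n^{2/3}),\qquad \sqrt{\frac{Ndk}{q}}=O^*(n^{2/3}),$$
and $d\sqrt{Nk}=\tilde O(\sqrt n)$. The sum (5) has $O(L)$ terms, so Propositions 5.6–5.9 and the triangle inequality give (3). This proves Proposition 5.1, and with it Theorem 1.1. ∎

## 6 Open Problems

- Is the quantum query complexity of LCS exactly $\Theta(n^{2/3})$? Our proof loses powers of $\log\log n$ in several places, including the anchors, the quick test and the search over $d$. We know no lower bound showing that any loss is necessary.
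- Does Theorem 1.1 hold with comparison queries only? Section 5 uses the values of symbols both to define anchors and to store windows.

## References

[AJ] S. Akmal and C. Jin. Near-optimal quantum algorithms for string problems. SODA 2022; arXiv:2110.09696.

[Amb] A. Ambainis. Quantum walk algorithm for element distinctness. *SIAM J. Comput.* 37, 2007.

[Bel] A. Belovs. Span programs for functions with constant-sized 1-certificates. STOC 2012.

[BM] R. Boyer and J. S. Moore. A fast string searching algorithm. *Commun. ACM* 20, 1977.

[BT] S. Beigi and L. Taghavi. Quantum speedup based on classical decision trees. *Quantum* 4, 2020; arXiv:1905.13095.

[BY] A. Belovs and D. Yolcu. One-way ticket to Las Vegas and the quantum adversary. arXiv:2301.02003.

[CKKSW] A. Childs, R. Kothari, M. Kovacs-Deak, A. Sundaram and D. Wang. Quantum divide and conquer. arXiv:2210.06419.

[CLM] T. Carette, M. Laurière and F. Magniez. Extended learning graphs for triangle finding. STACS 2017.

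[CV] R. Cole and U. Vishkin. Deterministic coin tossing with applications to optimal parallel list ranking. *Inform. Control* 70, 1986.

[DH] C. Dürr and P. Høyer. A quantum algorithm for finding the minimum. arXiv:quant-ph/9607014.

[Gro] L. Grover. A fast quantum mechanical algorithm for database search. STOC 1996.

[JN] C. Jin and J. Nogler. Quantum speed-ups for string synchronizing sets, longest common substring, and $k$-mismatch matching. SODA 2023; arXiv:2211.15945.

[KK] D. Kempa and T. Kociumaka. String synchronizing sets: sublinear-time BWT construction and optimal LCE data structure. STOC 2019.

[Kot] R. Kothari. An optimal quantum algorithm for the oracle identification problem. STACS 2014.

[LL] C. Y.-Y. Lin and H.-H. Lin. Upper bounds on quantum query complexity inspired by the Elitzur–Vaidman bomb tester. *Theory Comput.* 12, 2016.

[LMRSS] T. Lee, R. Mittal, B. Reichardt, R. Špalek and M. Szegedy. Quantum query complexity of state conversion. FOCS 2011; arXiv:1011.3020.

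[LS] F. Le Gall and S. Seddighin. Quantum meets fine-grained complexity: sublinear time quantum algorithms for string problems. ITCS 2022; arXiv:2010.12122.

[MNRS] F. Magniez, A. Nayak, J. Roland and M. Santha. Search via quantum walk. *SIAM J. Comput.* 40, 2011.

[RV] H. Ramesh and V. Vinay. String matching in $\tilde O(\sqrt n+\sqrt m)$ quantum time. *J. Discrete Algorithms* 1, 2003.

[Sen] S. Senge. LAIF: Autoresearch for the rest of us. arXiv:2612.01141, §10.33.23.

[SWA] S. Schleimer, D. Wilkerson and A. Aiken. Winnowing: local algorithms for document fingerprinting. SIGMOD 2003.

[Wan] Q. Wang. A note on quantum divide and conquer for minimal string rotation. arXiv:2210.09149.
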